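\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vI}{\mathcal I}
\newcommand{\vN}{\mathcal N}
\newcommand{\vW}{\mathcal W}
\newcommand{\vX}{\mathcal X}
\newcommand{\vY}{\mathcal Y}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title[Wave operators on manifolds by conservation of flux]
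{Time-dependent wave operators on manifolds by conservation of flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Skibsted proved that on a manifold with an escape function the
long-range time-dependent wave operators exist, are unitary, and are adjoint
to the stationary ones. We give a short proof, starting from the same
stationary theory. The large time analysis reduces to one inequality, which
follows from conservation of mass and Plancherel's theorem in the energy. The
range of the stationary wave operator is found by smoothing WKB waves with a
heat flow in the radial variable. No oscillatory integral is expanded, and the
additional decay or regularity hypothesis of the original theorem is not
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Schr\"odinger operator
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(M),
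\]
where $(M,g)$ is a connected, possibly incomplete, Riemannian manifold and $V$
is real and bounded. The Dirichlet boundary condition is imposed. For
manifolds with an escape function, which include those with asymptotically
Euclidean or hyperbolic ends and certain unbounded obstacles, Ito and Skibsted
obtained resolvent bounds in \cite{IS2} and constructed stationary wave
operators $F^\pm$ in \cite{IS3}. The main theorem of \cite{IS4} states that
the time-dependent wave operators $W^\pm$ exist, are unitary, and satisfy
\begin{equation}\label{eq:main}
F^\pm=(W^\pm)^*.
\end{equation}
For earlier results of this kind on $\R^d$ see \cite{II,Ya}, and for a
short-range theory on manifolds see \cite{IS1}. The later paper \cite{IS5}
proves a version of \eqref{eq:main} for $C^2$ long-range potentials on $\R^d$,
with a comparison dynamics built from the Hamilton--Jacobi equation.

The proof in \cite{IS4} has four parts. A Hamilton--Jacobi equation is solved
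by locating a stationary point. The comparison dynamics is expanded by the
stationary phase method. The Cook--Kuroda method is applied to the leading
term, in two cases, one of which needs second order estimates of the radial
flow. Finally the limit is identified through an Abel limit.

None of these steps appears below. We subtract a limiting resolvent from the
WKB wave that defines the comparison dynamics $U^+(t)$, and we take the Fourier
transform of the difference in the energy. The mass of the resulting function
at a late time is bounded by the total flux through a distant annulus, and
Plancherel's theorem expresses this flux in stationary terms. The outcome is
\begin{equation}\label{eq:idea}
\limsup_{t\to\infty}\|U^+(t)h-\ee^{-\ii tH}\Psi\|\le C\|h-F^+\Psi\|
\end{equation}
for suitable $\Psi$. Once $F^+$ is known to be onto, this gives existence,
completeness and \eqref{eq:main} together. Surjectivity is proved in
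\cite{IS3} under an additional hypothesis, which is also assumed in
\cite{IS4}. We do not quote it, but give a short proof that needs no such
hypothesis. To our knowledge this extension is new.

Several ingredients are borrowed. The use of Plancherel's theorem to pass
between resolvent bounds and time integrals is Kato's \cite{Ka}. The
factorization of $H-\lambda$, the decay of angular derivatives along the radial
flow, and the use of Sommerfeld uniqueness to put an outgoing wave in the range
of the resolvent come from \cite{IS2,IS3}; we prove the versions we need.
Testing a parabolic equation against the time derivative of its solution is a
method of Lions \cite{Li}. An evolution equation on the spheres, of
Schr\"odinger type, was used as a WKB correction by Denisov \cite{De}. Our heat
flow plays a role similar to H\"ormander's regularization of the potential
\cite[Lemma 30.1.1]{Ho}.

The rest of this section gives the setting, which is that of \cite{IS4}, and
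states the two results that we quote. Numbered references to
\cite{IS2,IS3,IS4} are to the arXiv versions.

\subsection{Basic framework}

\begin{cond}\label{cond:1}
There are $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ and constants $c>0$,
$r_0\ge2$ such that $\omega=\nabla r$ is forward complete and $|\dd r|\ge c$
for $r>r_0/2$.
\end{cond}

Write $S_R=\{r=R\}$, $E_R=\{r>R\}$ and $E=E_{r_0}$. Fix a smooth non-increasing
function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with
$\sqrt{1-\chi}$ smooth. Set
\begin{gather*}
\tilde\eta=|\dd r|^{-2}\bigl(1-\chi(2r/r_0)\bigr),\quad
\tilde\omega=\tilde\eta\omega,\quad
\nabla^r=\nabla_\omega,\quad p^r=-\ii\nabla^r,\\
A=p^r-\tfrac\ii2\Delta r,\quad
\nabla'u=\nabla u-(\nabla^ru)\tilde\omega,\quad L=-\dv\nabla'.
\end{gather*}
On $E$ the vector $\nabla'u$ is the part of $\nabla u$ tangent to the spheres
$S_r$. Since $-\Delta=(p^r)^*\tilde\eta p^r+L$ and
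$(p^r)^*=A-\tfrac\ii2\Delta r$, we have
\begin{equation}\label{eq:H}
2H=A\tilde\eta A+L+2q+\tfrac12(\nabla^r\tilde\eta)\Delta r;\quad
q=V+\tfrac18\tilde\eta\bigl[(\Delta r)^2+2\nabla^r\Delta r\bigr].
\end{equation}

Inner products are linear in the second entry. Let $\vH^1$ be the closure of
$C_\cc^\infty(M)$ in the norm $\|u\|+\|\nabla u\|$; it is the form domain of
$H$. Let $\vH_s=r^{-s}\vH$ with norm $\|u\|_s=\|r^su\|$. For $n\ge0$ put
$R_n=2^n$, $\chi_n=\chi(r/R_n)$ and $\bar\chi_n=1-\chi_n$, and let $1_n$ be the
indicator function of $\{R_n\le r<R_{n+1}\}$. The spaces $B$ and $B^*$ have the
norms
\[
\|u\|_B=\sum_nR_n^{1/2}\|1_nu\|,\quad \|u\|_{B^*}=\sup_nR_n^{-1/2}\|1_nu\|,
\]
and $B_0^*\supseteq\vH$ is the closure of $C^\infty_\cc(M)$ in $B^*$. Finally,
$\vN$ is the space of functions $u$ with $\chi_nu\in\vH^1$ for all $n$.

\begin{cond}\label{cond:2}
There are constants $\sigma'>\sigma>1$, $\tau>1$ and $C$ such that
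\begin{gather}
|\nabla r|+|\nabla^2r|\le C,\quad
\bigl|\nabla|\dd r|^2\bigr|+\bigl|\nabla'\nabla^r|\dd r|^2\bigr|
+|\nabla'\Delta r|\le Cr^{-1-\tau/2},\label{eq:geom}\\
r\nabla^2r(X,X)\ge\tfrac12\sigma'|\dd r|^2|X|^2\quad
\text{for $X$ tangent to $S_r$, $r>r_0/2$}.\label{eq:convex}
\end{gather}
\end{cond}

\begin{cond}\label{cond:3}
There are splittings $q=q_1+q_2$, $q_1=q_{11}+q_{12}$, $q_2=q_{21}+q_{22}$ into
bounded real functions, with $q_{11}\in C^2$ and $q_{12},q_{21}\in C^1$, and
constants $\rho>1$, $\rho'>0$ and $C$ such that
\begin{equation}\label{eq:pot}
|\nabla^rq_{11}|^2+|\nabla'q_{11}|+|\nabla\nabla^rq_{11}|+|\nabla q_{12}|
\le Cr^{-1-\rho/2},\quad |q_2|\le Cr^{-1-\rho'},
\end{equation}
and also
\begin{align*}
\nabla^rq_1&\le Cr^{-1-\rho'},&|q_{21}|+r|\nabla^rq_{21}|&\le Cr^{-\rho},\\
q_{21}\nabla^rq_{11}&\le Cr^{-1-\rho},&|q_{22}|&\le Cr^{-1-\rho/2}.
\end{align*}
With $\lambda_0=\limsup_{r\to\infty}q_1$, the set
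$\vI\subseteq(\lambda_0,\infty)$ is open, and $\chi_nP_H(I)$ is compact for
every $n$ and every compact interval $I\subseteq\vI$. Here $P_H$ is the
spectral measure of $H$.
\end{cond}

We put $\beta_c=\tfrac12\min\{\sigma,\tau,\rho\}$, so that $\beta_c>1/2$.

\subsection{Review of results from \cite{IS2}}

Let $r_\lambda\ge2r_0$ be a smooth non-increasing function of
$\lambda>\lambda_0$, equal to $2r_0$ for large $\lambda$, such that
$\lambda+\lambda_0\ge2q_1$ for $r\ge r_\lambda/2$. With
$\eta_\lambda=1-\chi(2r/r_\lambda)$ define
\[
b=\eta_\lambda|\dd r|\sqrt{2(\lambda-q_1)},\quad \tilde b=\tilde\eta b,\quad
a=b+\tfrac14\eta_\lambda(p^rq_{11})/(\lambda-q_1).
\]
Let $R(z)=(H-z)^{-1}$. The following statements are contained in
\cite[Theorem 1.7 and Corollaries 1.11--1.13]{IS2}.

\begin{thm}\label{thm:res}
Suppose Conditions~\ref{cond:1}--\ref{cond:3}. Let $I\subseteq\vI$ be compact,
$\lambda\in I$ and $1/2<s<\beta_c$.
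\begin{enumerate}
\item As $\varepsilon\downarrow0$, the operators $R(\lambda+\ii\varepsilon)$
and $\nabla R(\lambda+\ii\varepsilon)$ converge in norm as maps
$\vH_s\to\vH_{-s}$, uniformly on $I$. The limit $R(\lambda+\ii0)$ maps $B$ into
$\vN\cap B^*$, and $(H-\lambda)R(\lambda+\ii0)\psi=\psi$ as distributions.
\item Uniformly on $I$, the function $\phi=R(\lambda+\ii0)\psi$ obeys
\[
\|\phi\|_{B^*}\le C\|\psi\|_B,\quad
\|r^s(A-a)\phi\|_{B^*}+\|\nabla'\phi\|_{s-1/2}\le C\|r^s\psi\|_B.
\]
\item If $\phi\in\vN\cap B^*$, $(A-a)\phi\in B_0^*$ and
$(H-\lambda)\phi=\psi\in B$, then $\phi=R(\lambda+\ii0)\psi$.
\end{enumerate}
\end{thm}

\subsection{Extended framework}

\begin{cond}\label{cond:4}
The set $E_{r_0/2}$ embeds isometrically in a Riemannian manifold $M^\ex$ of
the same dimension, and $r$ extends smoothly to $M^\ex$. The extended $\omega$
is complete, and $|\omega|\ge c$ for $r>r_0/2$. Every forward orbit of
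$\tilde\omega$ starting on $S=\{x\in M^\ex\mid r(x)=r_0\}$ meets $M$. The
functions $\tilde b$ and $q_1$ have real $C^1$ extensions to $\vI\times M^\ex$
and $M^\ex$, respectively. In the coordinates $(r,\theta)$ described below,
uniformly on $E$ and locally uniformly in $\lambda\in\vI$,
\[
\sup_{r_0\le\check r\le r}
\Bigl|\nabla'\int_{\check r}^r\tilde b(r',\theta)\,\dd r'\Bigr|\le Cr^{-1/2}.
\]
\end{cond}

The last bound enters only through Theorem~\ref{thm:F}. The flow of
$\tilde\omega$ gives spherical coordinates $(r,\theta)\in(r_0,\infty)\times S$,
in which $\partial_r=\tilde\omega$. They identify $E$ with an open subset of
this cylinder. By forward completeness the sections $S_r\subseteq S$ increase
with $r$. They are open and exhaust $S$, so every compact subset of $S$ lies in
one of them. Functions on $E$ are extended by zero to the cylinder.

Let $\vG=L^2(S)$ and $\vG_r=L^2(S_r)$, both with $|\dd r|^{-1}$ times the
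induced measure. Put
\[
\mu=\ii\tilde b-\tfrac12\dv\tilde\omega,\quad
N=N_\lambda(r,\theta)=\exp\int_{r_0}^r\mu(r',\theta)\,\dd r'.
\]
The function $N$ is $C^1$ in $(\lambda,r,\theta)$. The measure on $S_r$ is
$|N|^{-2}$ times that on $S$. Together with the co-area formula this gives
\begin{equation}\label{eq:coarea}
\|u\|_{\vG_r}=\|(N^{-1}u)(r,\cdot)\|_\vG,\quad
\|1_Eu\|^2=\int_{r_0}^\infty\|u\|_{\vG_r}^2\,\dd r.
\end{equation}

\subsection{Review of results from \cite{IS3}}

We use only the construction of the stationary wave operators
\cite[Theorem 1.14 and Proposition 1.15]{IS3}.

\begin{thm}\label{thm:F}
Suppose Conditions~\ref{cond:1}--\ref{cond:4}. For $\lambda\in\vI$ and
$\psi\in B$ the limit
\[
F^+(\lambda)\psi=\lim_{R\to\infty}R^{-1}\int_R^{2R}
\bigl(N^{-1}b^{1/2}R(\lambda+\ii0)\psi\bigr)(r,\cdot)\,\dd r
\]
exists in $\vG$, is continuous in $\lambda$, and satisfies
$\|F^+(\lambda)\psi\|_\vG^2=2\im\inp{\psi,R(\lambda+\ii0)\psi}$. If
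$\psi\in C_\cc^\infty(M)$, the integrand itself converges to $F^+(\lambda)\psi$
as $r\to\infty$.
\end{thm}

Let $\vH_\vI=P_H(\vI)\vH$ and
$\widetilde\vH_\vI=L^2(\vI,(2\pi)^{-1}\dd\lambda;\vG)$. By polarization and
Stone's formula, the rule
\begin{equation}\label{eq:F}
\bigl(F^+f(H)\psi\bigr)(\lambda)=f(\lambda)F^+(\lambda)\psi;\quad
f\in C_\cc^\infty(\vI),\ \psi\in B,
\end{equation}
defines an isometry $F^+\colon\vH_\vI\to\widetilde\vH_\vI$ with
$F^+f(H)=fF^+$. Letting $f\uparrow1$ shows that $F^+\psi=F^+(\cdot)\psi$ for
$\psi\in B\cap\vH_\vI$, so this is the operator of \cite{IS3,IS4}. The operator
$F^-$ is defined with $R(\lambda-\ii0)$ and $\overline N$. Equivalently,
$F^-\overline\psi=\overline{F^+\psi}$.

\section{Main result}

For $\xi\in\vG$ the outgoing and incoming WKB waves are
\[
\phi^+_\lambda[\xi]
=\eta_\lambda\bigl[2|\dd r|^2(\lambda-q_1)\bigr]^{-1/4}N_\lambda\,\xi(\theta),
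\quad
\phi^-_\lambda[\xi]=\overline{\phi^+_\lambda[\bar\xi]}.
\]
The comparison dynamics of \cite{IS4} are
\[
U^\pm(t)h=(\pm2\pi\ii)^{-1}\int_\vI\ee^{\mp\ii t\lambda}
\phi_\lambda^\pm[h(\lambda,\cdot)]\,\dd\lambda;\quad
h\in C^1_\cc(\vI\times S),\ t\ge0.
\]

\begin{thm}\label{thm:main}
Suppose Conditions~\ref{cond:1}--\ref{cond:4}. For every
$h\in C^1_\cc(\vI\times S)$ the functions $U^\pm(t)h$ lie in $\vH$, and the
limits
\[
W^\pm h=\lim_{t\to\infty}\ee^{\pm\ii tH}U^\pm(t)h
\]
exist in $\vH$. The maps $W^\pm$ extend uniquely to unitary operators
$\widetilde\vH_\vI\to\vH_\vI$, and $F^\pm=(W^\pm)^*$. In particular the wave
operators are complete on $\vI$.
\end{thm}

Conditions~\ref{cond:1}--\ref{cond:4} together are \cite[Condition 1.14]{IS4}.
The main theorem \cite[Theorem 2.1]{IS4} has the same conclusion for
$h\in C_\cc^2(\vI\times S)$, under the stronger \cite[Condition 1.17]{IS4}.
That condition also asks that the extension of $\tilde b$ be $C^2$, and that
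either $\beta_c>1$ or certain bounds hold on $\nabla^3r$ and on the second
angular derivatives of $q_1$, $|\dd r|^2$, $\nabla^r|\dd r|^2$ and $\Delta r$.
Thus Theorem~\ref{thm:main} contains \cite[Theorem 2.1]{IS4}. We do not discuss
the explicit short-range and Dollard dynamics, which are the subject of further
theorems in \cite{IS4}.

\section{Proofs}

We assume Conditions~\ref{cond:1}--\ref{cond:4} throughout. The lower sign
follows from the upper one by complex conjugation, so we treat the upper sign
and drop it from $F^+$, $U^+$ and $\phi^+_\lambda$. Fix $s$ and $\epsilon$ by
\[
\tfrac12<s<\min\{\beta_c,\tfrac12+\rho'\},\quad
\epsilon=\min\{\beta_c,\rho'\}.
\]
Then we have the continuous inclusions
\begin{equation}\label{eq:incl}
r^{-1-\epsilon}B^*\subseteq\vH_s\subseteq B,\quad B^*\subseteq\vH_{-s}.
\end{equation}

\subsection{The flux inequality}

Let $\vX$ be the Hilbert space of those $u\in\vN$ for which
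\[
\|u\|_\vX^2=\|u\|_{-s}^2+\|\nabla u\|_{-s}^2+\|\nabla'u\|^2<\infty.
\]
The multiplications by $\chi_n$ are uniformly bounded on $\vX$ and converge
strongly to the identity. Hence $C_\cc^\infty(M)$ is dense in $\vX$, and the
antidual $\vX^*$ is a space of distributions.

\begin{lemma}\label{lem:flux}
Let $I\subseteq\R$ be compact. Suppose that $(u_\lambda)\in L^2(I;\vX)$, that
the distributions $y_\lambda=(H-\lambda)u_\lambda$ form an element of
$L^2(I;\vX^*)$, and that
\[
J:=\liminf_{n\to\infty}R_n^{-1}\int_I
\bigl(\|1_nu_\lambda\|^2+\|1_n\nabla^ru_\lambda\|^2\bigr)\,\dd\lambda<\infty.
\]
Then $\hat u(t)=\int_I\ee^{-\ii t\lambda}u_\lambda\,\dd\lambda$ lies in $\vH$
for all $t$, and
\[
\limsup_{t\to\infty}\|\hat u(t)\|^2\le CJ,
\]
where $C$ depends only on $\chi$.
\end{lemma}

\begin{proof}
Define $\hat y(t)$ in the same way. The $\vX$-valued function $\hat u$ is $C^1$
and solves $\ii\partial_t\hat u=H\hat u-\hat y$. It tends to $0$ in $\vX$ as
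$t\to\infty$, by the Riemann--Lebesgue lemma. Testing the equation with
$\chi_n\hat u\in\vH^1$ gives
\[
\tfrac{\dd}{\dd t}\inp{\hat u,\chi_n\hat u}
=R_n^{-1}\im\inp{\chi'(r/R_n)\hat u,\nabla^r\hat u}
-2\im\inp{\chi_n\hat u,\hat y}.
\]
We integrate over $(T,\infty)$ and enlarge the first integral to $\R$:
\begin{align*}
\inp{\hat u(T),\chi_n\hat u(T)}
&\le\sup|\chi'|\,R_n^{-1}\int_\R
\bigl(\|1_n\hat u\|^2+\|1_n\nabla^r\hat u\|^2\bigr)\,\dd t\\
&\quad+C'\int_T^\infty\|\hat u\|_\vX\|\hat y\|_{\vX^*}\,\dd t.
\end{align*}
By Plancherel's theorem the first term has lower limit $2\pi\sup|\chi'|\,J$ as
$n\to\infty$, and the last integrand is in $L^1(\R)$. Now let $n\to\infty$,
using monotone convergence on the left, and then let $T\to\infty$.
\end{proof}

\subsection{Outgoing waves}

Fix a compact set $I\subseteq\vI$ and $r_1\ge\max_Ir_\lambda$. In this
subsection we work on $\{r\ge r_1\}$, and all bounds are uniform in
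$\lambda\in I$. There $\eta_\lambda=1$, $\tilde\eta=|\dd r|^{-2}$,
$\lambda-q_1\ge c>0$ and $\phi_\lambda[\xi]=b^{-1/2}N\xi$. Since
$\dv\tilde\omega=\tilde\eta\Delta r+\nabla^r\tilde\eta$, the bounds
\eqref{eq:geom} and \eqref{eq:pot} give
\begin{equation}\label{eq:coef}
|\mu|+|a|+b+b^{-1}+|\nabla b|\le C,\quad
|\nabla'\mu|+|\nabla'b|+|\nabla\tilde\eta|\le Cr^{-1-\beta_c}.
\end{equation}
In particular
\begin{equation}\label{eq:radial}
|\nabla^ru|\le|(A-a)u|+C|u|.
\end{equation}
We set $D=\partial_r-\mu=N\partial_rN^{-1}$. Norms of functions on $E_R$ are
taken over $E_R$.

Let $\vY\subseteq\vX^*$ be the space of distributions $y$ such that
\[
|\inp{\varphi,y}|\le C\bigl(\|\varphi\|_{-s}+\|\nabla\varphi\|_{-s}\bigr)
\quad\text{for all }\varphi\in C_\cc^\infty(M),
\]
normed by the best constant. It contains $\vH_s$ and the divergences of vector
fields in $\vH_s$.

\begin{lemma}\label{lem:wkb}
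Let $R_m>R\ge r_1$. For $v\in H^1_{\mathrm{loc}}(E_R)$ the function
$u=\bar\chi_mb^{-1/2}v$ satisfies
\begin{multline*}
\|u\|_{B^*}+\|\nabla'u\|+\|(A-a)u\|_s+\|2(H-\lambda)u-Lu\|_\vY\\
\le C_m\bigl(\|v\|_{B^*}+\|\nabla'v\|+\|Dv\|_s\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
The first two terms are bounded by \eqref{eq:coef} and \eqref{eq:incl}. Write
$a=b+a_1$, and let $O$ stand for any function bounded by $Cr^{-1-\beta_c}$. By
\eqref{eq:geom} and \eqref{eq:pot},
\begin{equation}\label{eq:ric}
p^rb=-2ba_1+O,\quad a_1^2=O,\quad p^ra_1=O.
\end{equation}
The first relation gives $p^rb^{-1/2}=a_1b^{-1/2}+O$. Moreover
\[
A=-\ii|\dd r|^2(D+\mu)-\tfrac\ii2\Delta r=-\ii|\dd r|^2D+b+O.
\]
Therefore $(A-a)u=-\ii|\dd r|^2\bar\chi_mb^{-1/2}Dv+Ov$, and the third term is
bounded by \eqref{eq:incl}.

Next, \eqref{eq:H} can be written as
\begin{gather*}
2(H-\lambda)-L=(A+a)\tilde\eta(A-a)+\kappa;\\
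\kappa=p^r(\tilde\eta a)+\tilde\eta a^2-2(\lambda-q)
+\tfrac12(\nabla^r\tilde\eta)\Delta r.
\end{gather*}
By \eqref{eq:ric} we have $p^ra+a^2=b^2+O$. Since
$\tilde\eta b^2=2(\lambda-q_1)$, it follows that $\kappa=2q_2+O$, so
$|\kappa|\le Cr^{-1-\epsilon}$. Thus $\kappa$ maps $B^*$ into $\vH_s$, while
$(A+a)\tilde\eta$ maps $\vH_s$ into $\vY$. This bounds the last term.
\end{proof}

For $\xi\in\vG$ vanishing outside $S_R$ and $w\in\vH_s$ vanishing outside
$E_R$, define
\[
v[\xi,w]=N\Bigl(\xi+\int_R^r(N^{-1}w)(r',\cdot)\,\dd r'\Bigr);\quad r\ge R.
\]
This function solves $Dv=w$, and it equals $N\xi$ on $S_R$. By
\eqref{eq:coarea} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:amp}
\sup_{r\ge R}\|N^{-1}v[\xi,w]-\xi\|_\vG\le\int_R^\infty\|w\|_{\vG_r}\,\dd r
\le CR^{1/2-s}\|w\|_s.
\end{equation}
If $\xi\in C_\cc^1(S_R)$ and $w\in C_\cc^\infty(E_R)$, then $v=v[\xi,w]$ and
$\partial_rv=\mu v+w$ are $C^1$. In this case $\supp v$ meets each set
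$\{r\le R'\}$ in a compact subset of $M$, by forward completeness.

\begin{lemma}\label{lem:ang}
There are $c,C>0$ such that for all $R'\ge R\ge r_1$, $\xi\in C^1_\cc(S_R)$ and
$w\in C_\cc^\infty(E_R)$ the function $v=v[\xi,w]$ satisfies
\begin{multline*}
\Bigl[r^{2s}\|\nabla'v\|_{\vG_r}^2\Bigr]_{r=R}^{r=R'}
+c\int_R^{R'}r^{2s-1}\|\nabla'v\|_{\vG_r}^2\,\dd r\\
\le2\re\int_R^{R'}r^{2s}\inp{\nabla'w,\nabla'v}_{\vG_r}\,\dd r
+CR^{2s-2\beta_c}\sup_{r\ge R}\|v\|_{\vG_r}^2.
\end{multline*}
\end{lemma}

\begin{proof}
Let $g_{\alpha\beta}$ be the metric of $S_r$ in local coordinates on $S$. Since
$\partial_r=|\dd r|^{-2}\nabla r$, the bound \eqref{eq:convex} gives
\[
\partial_rg_{\alpha\beta}=2|\dd r|^{-2}(\nabla^2r)_{\alpha\beta}
\ge\sigma'r^{-1}g_{\alpha\beta},
\quad\text{hence}\quad
\partial_rg^{\alpha\beta}\le-\sigma'r^{-1}g^{\alpha\beta},
\]
as quadratic forms. Now $\|\nabla'v\|^2_{\vG_r}$ is the integral of
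$g^{\alpha\beta}\,\overline{(N^{-1}\partial_\alpha v)}\,(N^{-1}\partial_\beta v)$
against the fixed measure on $S$, and
\[
\partial_r(N^{-1}\partial_\alpha v)
=N^{-1}\bigl(\partial_\alpha w+(\partial_\alpha\mu)v\bigr).
\]
Using \eqref{eq:coef} we obtain
\[
\tfrac{\dd}{\dd r}\|\nabla'v\|_{\vG_r}^2
\le-\sigma'r^{-1}\|\nabla'v\|_{\vG_r}^2+2\re\inp{\nabla'w,\nabla'v}_{\vG_r}
+Cr^{-1-\beta_c}\|v\|_{\vG_r}\|\nabla'v\|_{\vG_r}.
\]
Put $c=(\sigma'-2s)/2>0$. The last term is at most
$cr^{-1}\|\nabla'v\|_{\vG_r}^2+Cr^{-1-2\beta_c}\|v\|_{\vG_r}^2$. Multiply by
$r^{2s}$ and integrate, recalling that $s<\beta_c$.
\end{proof}

Let $K\subseteq S$ be compact, and choose $R_K\ge r_1$ with
$K\subseteq S_{R_K}$. The lemma with $w=0$ and $R=R_K$ shows that
\begin{equation}\label{eq:decay}
\|\nabla'(N\xi)\|_{\vG_r}\le C_K\|\xi\|_{C^1}\,r^{-s}
\quad\text{for $r\ge R_K$ and $\xi\in C^1(S)$ supported in $K$}.
\end{equation}

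\subsection{Comparison of the two dynamics}

We now prove \eqref{eq:idea}.

\begin{proposition}\label{prop:comp}
Let $I\subseteq\vI$ be compact. There is a constant $C_I$ with the following
property. If $h\in C^1_\cc(\vI\times S)$ and $f\in C_\cc^\infty(\vI)$ vanish
for $\lambda\notin I$, and if $\psi\in C_\cc^\infty(M)$, then $U(t)h\in\vH$ for
all $t$, and
\[
\limsup_{t\to\infty}\|U(t)h-\ee^{-\ii tH}f(H)\psi\|\le C_I\|h-Ff(H)\psi\|.
\]
\end{proposition}

\begin{proof}
Choose a compact set $K$ with $\supp h\subseteq I\times K$, and take
$R_m>R_K$. We apply Lemma~\ref{lem:flux} to
\[
u_\lambda=\bar\chi_m\phi_\lambda[h(\lambda)]-f(\lambda)R(\lambda+\ii0)\psi.
\]

\smallskip\noindent\textit{Step I.}\quad
We claim that, uniformly in $\lambda\in I$,
\begin{equation}\label{eq:bounds}
\|u_\lambda\|_{B^*}+\|(A-a)u_\lambda\|+\|u_\lambda\|_\vX
+\|(H-\lambda)u_\lambda\|_{\vX^*}\le C.
\end{equation}
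For the resolvent term this follows from Theorem~\ref{thm:res} and
\eqref{eq:incl}. The WKB term is $u=\bar\chi_mb^{-1/2}v$ with $v=Nh(\lambda)$.
It lies in $\vN$, since $\chi_nu\in C^1_\cc(M)$. We have $Dv=0$ and
$\|v\|_{\vG_r}\le C$, and $\|\nabla'v\|\le C$ on $E_{R_K}$ by \eqref{eq:decay},
because $s>1/2$. So the claim follows from Lemma~\ref{lem:wkb},
\eqref{eq:radial} and the obvious bound $\|Lu\|_{\vX^*}\le\|\nabla'u\|$.

The families $u_\lambda$ and $(H-\lambda)u_\lambda$ are continuous in $\lambda$
as distributions. Being bounded in $\vX$ and $\vX^*$, they are weakly
continuous there, and hence measurable.

By \eqref{eq:coarea}, Theorem~\ref{thm:F} and \eqref{eq:F},
\[
\lim_{r\to\infty}\|b^{1/2}u_\lambda\|_{\vG_r}
=\|h(\lambda)-(Ff(H)\psi)(\lambda)\|_\vG.
\]
Thus $R_n^{-1}\|1_nb^{1/2}u_\lambda\|^2$ converges to the square of the
right-hand side, and it does so boundedly in $\lambda$ by \eqref{eq:bounds}.
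The term $(A-a)u_\lambda$ in \eqref{eq:radial} is bounded in $\vH$, so it does
not contribute to $J$. The constants in \eqref{eq:coef} and \eqref{eq:radial}
depend only on $I$. Lemma~\ref{lem:flux} therefore shows that
$\hat u(t)\in\vH$ and
\begin{equation}\label{eq:uhat}
\limsup_{t\to\infty}\|\hat u(t)\|\le C_I\|h-Ff(H)\psi\|.
\end{equation}

\smallskip\noindent\textit{Step II.}\quad
It remains to identify $\hat u(t)$. The omitted piece
$\chi_m\phi_\lambda[h(\lambda)]$ is a continuous, compactly supported
$\vH$-valued function of $\lambda$. Its Fourier transform therefore lies in
$\vH$ and tends to $0$ there.

For the resolvent term let
$\check f(t)=(2\pi)^{-1}\int\ee^{\ii t\lambda}f(\lambda)\,\dd\lambda$. We
insert
$R(z)=\ii\int_0^\infty\ee^{\ii t'(z-H)}\,\dd t'$ with
$z=\lambda+\ii\varepsilon$, and let $\varepsilon\downarrow0$. This gives
\[
(2\pi\ii)^{-1}\int\ee^{-\ii t\lambda}f(\lambda)R(\lambda+\ii0)\psi\,\dd\lambda
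=\ee^{-\ii tH}\int_{-t}^\infty\check f(t')\ee^{-\ii t'H}\psi\,\dd t'.
\]
The last integral tends to $f(H)\psi$ as $t\to\infty$. Hence $U(t)h\in\vH$, and
\[
\bigl\|(2\pi\ii)^{-1}\hat u(t)-U(t)h+\ee^{-\ii tH}f(H)\psi\bigr\|\to0.
\]
Together with \eqref{eq:uhat} this proves the proposition.
\end{proof}

\subsection{Range of the stationary wave operator}

If $(H-\lambda)\bar\chi_m\phi_\lambda[\xi]$ were in $B$, then
Theorem~\ref{thm:res}~(3) would put $\xi$ in the range of $F(\lambda)$. The
obstruction is the term $Lu$ in Lemma~\ref{lem:wkb}, which involves two angular
derivatives. We remove it by replacing the transport equation $Dv=0$ with the
heat equation $Dv=-Lv$.

\begin{proposition}\label{prop:onto}
For every $\lambda\in\vI$ the space $F(\lambda)B$ is dense in $\vG$, and
$F\colon\vH_\vI\to\widetilde\vH_\vI$ is unitary.
\end{proposition}

\begin{proof}
Fix $\lambda$ and $\xi\in C_\cc^\infty(S)$, and let $R\ge r_1$ be large, with
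$\supp\xi\subseteq S_R$.

\smallskip\noindent\textit{Step I.}\quad
We solve the heat equation by Galerkin's method. Choose increasing
finite-dimensional spaces $\vW_k\subseteq C_\cc^\infty(E_R)$ whose union is
dense in $C_\cc^\infty(E_R)$ for the norm
$\|\varphi\|_s+\|\nabla'\varphi\|_{s+1/2}$. We seek $w_k\in\vW_k$ such that
$v_k=v[\xi,w_k]$ satisfies
\begin{equation}\label{eq:gal}
\inp{r^{2s}\varphi,w_k}+\inp{r^{2s}\nabla'\varphi,\nabla'v_k}=0
\quad\text{for all }\varphi\in\vW_k.
\end{equation}
For any solution, take $\varphi=w_k$ and let $R'\to\infty$ in
Lemma~\ref{lem:ang}. With \eqref{eq:amp} this yields
\begin{multline*}
2\|w_k\|_s^2+c\|\nabla'v_k\|_{s-1/2}^2\\
\le R^{2s}\|\nabla'(N\xi)\|_{\vG_R}^2
+CR^{2s-2\beta_c}\bigl(\|\xi\|_\vG^2+\|w_k\|_s^2\bigr).
\end{multline*}
We take $R$ so large that $CR^{2s-2\beta_c}\le1$. Applied with $\xi=0$, the
estimate shows that the square linear system \eqref{eq:gal} has trivial kernel.
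Hence \eqref{eq:gal} is solvable. By \eqref{eq:decay} its solution obeys
\begin{equation}\label{eq:apriori}
\|w_k\|_s+\|\nabla'v_k\|_{s-1/2}\le C_\xi,
\end{equation}
with $C_\xi$ independent of $k$ and $R$.

Along a subsequence, $w_k\to w$ weakly in $\vH_s$. By \eqref{eq:amp} and
\eqref{eq:apriori}, $v_k\to v=v[\xi,w]$ weakly in $\vH_{-s}$, and
$\nabla'v_k\to\nabla'v$ weakly in $\vH_{s-1/2}$. Passing to the limit in
\eqref{eq:gal} we find
\[
Dv=-Lv=w\in\vH_s\quad\text{on }E_R.
\]
By \eqref{eq:amp}, $(N^{-1}v)(r,\cdot)$ converges in $\vG$ as $r\to\infty$, and
its limit $\zeta$ satisfies
\begin{equation}\label{eq:close}
\|\zeta-\xi\|_\vG\le CC_\xi R^{1/2-s}.
\end{equation}

\smallskip\noindent\textit{Step II.}\quad
We show that $\zeta\in F(\lambda)B$. Take $R_m>R$, and put
$j=\bar\chi_mb^{-1/2}$ and $u=jv$. For each $n$ the functions
$\chi_njv_k\in C^1_\cc(M)$ are bounded in $\vH^1$, so $u\in\vN$. Since
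$|\nabla'j|\le Cr^{-1-\beta_c}$, we have
\[
Lu=-jw-g(\nabla'j,\nabla'v)-\dv(v\nabla'j)\in\vY.
\]
Lemma~\ref{lem:wkb} now gives $u\in B^*$, $(A-a)u\in\vH_s$ and
$(H-\lambda)u\in\vY$.

Because $|\nabla\log r|$ is bounded, the form
$\inp{r^{2s}\varphi,(H+\Lambda)z}$ is bounded and coercive on $r^{-s}\vH^1$ for
a large constant $\Lambda$. The functional
$\varphi\mapsto\inp{r^{2s}\varphi,(H-\lambda)u}$ is bounded on the same space.
The Lax--Milgram lemma thus provides $z\in r^{-s}\vH^1$ with
$(H+\Lambda)z=(H-\lambda)u$. Consequently
\[
(H-\lambda)(u-z)=(\Lambda+\lambda)z=:\psi\in\vH_s\subseteq B.
\]
Moreover $u-z\in\vN\cap B^*$ and $(A-a)(u-z)\in\vH$. By
Theorem~\ref{thm:res}~(3), $u-z=R(\lambda+\ii0)\psi$. In the average that
defines $F(\lambda)\psi$ the function $u$ contributes $\zeta$, and $z\in\vH$
contributes $0$. Hence $F(\lambda)\psi=\zeta$.

Letting $R\to\infty$ in \eqref{eq:close}, we see that the closure of
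$F(\lambda)B$ contains $C_\cc^\infty(S)$. So it is all of $\vG$.

\smallskip\noindent\textit{Step III.}\quad
Let $h\in\widetilde\vH_\vI$ be orthogonal to the range of the isometry $F$. By
\eqref{eq:F}, for each $\psi\in B$ we have
$\inp{h(\lambda),F(\lambda)\psi}_\vG=0$ for almost every $\lambda$. The space
$B$ is separable and each $F(\lambda)\colon B\to\vG$ is bounded, so the null set
can be chosen independently of $\psi$. By Step~II, $h=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $h\in C^1_\cc(\vI\times S)$. Choose $f\in C_\cc^\infty(\vI)$ with $fh=h$,
and put $I=\supp f$. By Proposition~\ref{prop:comp}, $U(t)h\in\vH$. By
Proposition~\ref{prop:onto}, $F$ is unitary, so $f(H)F^*h=F^*fh=F^*h$. For any
$\psi\in C_\cc^\infty(M)$, Proposition~\ref{prop:comp} gives
\begin{align*}
\limsup_{t\to\infty}\|\ee^{\ii tH}U(t)h-F^*h\|
&\le C_I\|h-Ff(H)\psi\|+\|f(H)\psi-F^*h\|\\
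&=(C_I+1)\|f(H)(\psi-F^*h)\|.
\end{align*}
Letting $\psi\to F^*h$ in $\vH$, we conclude that $W^+h$ exists and equals
$F^*h$. Since $C_\cc^1(\vI\times S)$ is dense in $\widetilde\vH_\vI$, the
unitary operator $F^*$ is the only bounded extension of $W^+$. Hence
$(W^+)^*=F^+$. \qed

\end{document}
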